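\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{Oscillations of the summatory functions of the M\"obius function under partial independence of the zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ingham proved that $M(x)/\sqrt x$ is unbounded on both sides if the positive ordinates of the zeros of $\zeta$ satisfy essentially no linear relation. We reach the same conclusion as soon as a fixed proportion greater than one half of the ordinates up to $T$ are linearly independent, for a sequence of $T$ tending to infinity. Nothing is assumed about the other ordinates or about $\zeta'(\rho)$, and the Riemann hypothesis is not assumed. The result extends to $m(x)=\sum_{n\le x}\mu(n)/n$ and to the sums of P\'olya and Tur\'an.

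More precisely, a one-sided bound for $M(x)/\sqrt x$ would force $2^{(1/2-o(1))N}$ relations with coefficients $0,\pm1$ among the first $N$ ordinates.

Under the Gonek--Hejhal conjecture, an independent set of density zero is enough to refute $M(x)=O(\sqrt x)$. For the squarefree integers, $T^{3/4+\eps}$ independent ordinates are enough, with no other hypothesis.
\end{abstract}

\section{Introduction}

The extreme values of the sums of the M\"obius function $\mu$ and of the Liouville function $\lambda$ depend on the linear relations between the zeros of $\zeta$. We show that a very incomplete independence already makes the following four functions unbounded:
\begin{equation}\label{four}
\frac{M(x)}{\sqrt x}=\frac1{\sqrt x}\sum_{n\le x}\mu(n),\quad
\sqrt x\,m(x)=\sqrt x\sum_{n\le x}\frac{\mu(n)}n,\quad
\frac1{\sqrt x}\sum_{n\le x}\lambda(n),\quad
\sqrt x\sum_{n\le x}\frac{\lambda(n)}n .
\end{equation}
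Let $N(T)\sim\frac{T}{2\pi}\log T$ be the number of zeros $\rho=\beta+i\gamma$ with $0<\gamma\le T$. Let $\Gamma(T)$ be the set of their ordinates, and $r(T)$ the dimension of its span over $\QQ$.

\begin{thmintro}\label{A}
If
\[
\limsup_{T\to\infty}\frac{r(T)}{N(T)}>\frac12,
\]
then each of the functions \eqref{four} has upper limit $+\infty$ and lower limit $-\infty$.
\end{thmintro}

\begin{thmintro}\label{B}
Suppose that one of the functions \eqref{four} is bounded above or bounded below. Then, as $T\to\infty$, the subset sums of $\Gamma(T)$ take at most $2^{(1/2+o(1))N(T)}$ values, and there are at least $2^{(1/2-o(1))N(T)}$ relations
\[
\sum_{\gamma\in\Gamma(T)}\epsilon_\gamma\gamma=0,\qquad \epsilon_\gamma\in\{-1,0,1\}.
\]
\end{thmintro}

\begin{thmintro}\label{C}
Assume, as conjectured by Gonek and Hejhal, that the zeros are simple and
\begin{equation}\label{GH}
\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-2}\ll T .
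\end{equation}
1) If $r(T)\gg N(T)$, then $M(x)/\sqrt x$ and $\sqrt x\,m(x)$ are unbounded on both sides.

\noindent 2) If $r(T)\gg T(\log T)^\theta$ for some $\theta>(\sqrt5-1)/2$ and all large $T$, then they are unbounded.
\end{thmintro}

\begin{thmintro}\label{D}
Let $k\ge2$, let $Q_k(x)$ count the $k$-free integers up to $x$, and put
\[
\alpha=\limsup_{T\to\infty}\frac{\log r(T)}{\log T}.
\]
The function $x^{-1/(2k)}\big(Q_k(x)-x/\zeta(k)\big)$ is unbounded if $\alpha>\frac12+\frac1{2k}$. It is unbounded on both sides if $\alpha>\frac34+\frac1{4k}$.
\end{thmintro}

The problem goes back to Stieltjes, who announced in 1885 that $M(x)=O(\sqrt x)$. Odlyzko and te Riele \cite{OtR} refuted the inequality $|M(x)|\le\sqrt x$, and Hurst \cite{Hurst} reached $\limsup|M(x)|/\sqrt x>1.837625$. Daval \cite{Daval} developed conversions in both directions between $M$ and $m$, and deduced that $\limsup\sqrt x\,|m(x)|>\sqrt2$. Both upper limits are expected to be infinite. Yet even the inequality $|M(x)|\le2\sqrt x$ has not been refuted (see \cite{Pintz}).

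The theoretical ground for this expectation is Ingham's theorem of 1942 \cite{Ingham}: a one-sided bound for $M(x)/\sqrt x$ forces infinitely many linear relations between the ordinates. Bateman, Brown, Hall, Kloss and Stemmler \cite{Bateman} showed that the coefficients can be taken in $\{0,\pm1,\pm2\}$. There are finite versions suited to computation (see \cite{BT}, and \cite{MOT} for $k$-free integers) and quantitative versions \cite{Lamzouri}. For prime number races, Martin and Ng \cite{MN} work with a thin set of ordinates, none of which lies in the span of all the others.

These criteria all require the chosen ordinates to be independent \emph{of the remaining ones}. Otherwise, aligning the chosen terms of the explicit formula also fixes other terms, which may cancel them. A lower bound for $r(T)$ gives no such protection. In Theorem~\ref{A}, nearly half of the ordinates may be combinations of the others, and no useful upper bound is known for the weights $1/|\rho\zeta'(\rho)|$ that they carry. Theorem~\ref{B} replaces ``infinitely many relations'' by exponentially many, at every large height.

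We do not disprove the claim of Stieltjes unconditionally. The hypotheses on $r(T)$ above are unproved, and to our knowledge no nontrivial lower bound for $r(T)$ is available.

The main tool is a general inequality. For a finite set $\D$ of positive reals, a \emph{sign vector} is an element $\epsilon\in\{-1,0,1\}^{\D}$. Its \emph{sum} is $\sum_{\xi\in\D}\epsilon_\xi\xi$, and $|\epsilon|$ is the size of its support. The set $\D$ is \emph{dissociated} if only the zero vector has sum $0$. In particular, a set that is linearly independent over $\QQ$ is dissociated.

\begin{thm}\label{main}
Let $\Xi$ be a set of $n$ positive reals and let
\[
P(u)=\sum_{\xi\in\Xi}\big(b_\xi e^{i\xi u}+\overline{b_\xi}\,e^{-i\xi u}\big).
\]
Let $K>0$ and $V\ge3$. Let $\D\subset\Xi$ be a dissociated set on which $|b_\xi|\ge VK/n$.

\noindent 1) If $P\le K$ on $\RR$, then $|\D|\ll n\,V^{-1/2}\log V$.

\noindent 2) If $|P|\le K$ on $\RR$, then $|\D|\ll n\,V^{-1}\log V$.

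\noindent The implied constants are absolute.
\end{thm}

Nothing is required of the frequencies or the coefficients outside $\D$. The statement is in the spirit of Chang's lemma \cite{Chang}, but it is already nontrivial for coefficients slightly larger than $1/n$, which is the typical size of ours.

The idea is the following. A Riesz product shows that the terms of $\D$ can only be cancelled by much larger terms. If those have few subset sums, a large part of $\D$ avoids them altogether. If they have many, they contain a large dissociated set in turn, and the argument restarts at a higher level. This has to stop, because no coefficient exceeds $K$.

Several ingredients are classical. The logarithmic estimate for Riesz products is a form of the lemma of Drury and M\'ela \cite{Drury,Mela}. The random extraction follows Pisier's work on Sidon sets \cite{Pisier}, and the exchange argument in Lemma~\ref{sums} is that of Eisenbrand and Shmonin \cite{ES}. The constant $1/2$ comes from the Gaussian law found by Hejhal \cite{Hejhal} for $\log|\zeta'(\rho)|$.

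\section{From $M$ to the ordinates}

\subsection{Tools for converting a one-sided bound}

The first lemma is due in substance to Ingham \cite{Ingham}.

\begin{lem}\label{ingham}
Let $f:[0,\infty)\to\RR$ be measurable and of at most exponential growth. Suppose that $F(z)=\int_0^\infty f(u)e^{-zu}\,du$ continues meromorphically to $\mathbb C$, with no pole on $[0,\infty)$. Suppose also that $f\le K$, where $K>0$. Then $F$ has no pole with $\Re z>0$, and its poles $i\xi$ on the imaginary axis are simple. If $c_\xi$ is the residue at $i\xi$, then for every $T>0$
\[
P_T(u):=\sum_{0<|\xi|<T}\Big(1-\frac{|\xi|}T\Big)c_\xi e^{i\xi u}\le K\qquad(u\in\RR).
\]
If $|f|\le K$, then $|P_T|\le K$.
\end{lem}

\begin{proof}
The function $G(z)=K/z-F(z)$ is the Laplace transform of $K-f\ge0$. By Landau's theorem the integral converges for $\Re z>0$. Hence $|G(\sigma+it)|\le G(\sigma)\sim K/\sigma$ as $\sigma\to0^+$, which gives the assertions on the poles.

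Put $\phi(t)=\lim_{\sigma\to0^+}\sigma G(\sigma+it)$. This function equals $K$ at $0$, equals $-c_\xi$ at $\xi$, and vanishes elsewhere. It is a pointwise limit of positive definite functions, so it is positive definite. The same then holds for
\[
t\longmapsto\phi(t)\max(0,1-|t|/T)\,e^{itu},
\]
which has finite support. Apply positive definiteness with constant coefficients on larger and larger boxes in the free abelian group generated by this support. In the limit, the sum of the values is nonnegative. This sum is $K-P_T(u)$. For the last assertion, apply the result to $\pm f$.
\end{proof}

For a finite set $E$ of positive reals, let $S(E)$ be the number of its distinct subset sums, and $d(E)$ the largest size of a dissociated subset. Put $h(x)=x\log(e/x)$ on $[0,1]$, with $h(0)=0$. The function $h$ is increasing, and $h(x)/x$ is decreasing.

\begin{lem}\label{sums}
If $|E|\le n$, then $S(E)\le\exp\big(2n\,h(d(E)/n)\big)$.
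\end{lem}

\begin{proof}
Order the vectors $v\in\mathbb Z_{\ge0}^E$ by $\sum v_\xi$, and break ties lexicographically. This is a well-ordering compatible with addition. Represent each subset sum as $\sum v_\xi\xi$ with $v$ minimal. Then $\sum v_\xi\le n$.

The support of $v$ is dissociated. Indeed, if it carried a nonzero sign vector $\epsilon$ of sum $0$, then $v+\epsilon$ and $v-\epsilon$ would both be representations, and one of them would precede $v$.

There are $\binom ni$ vectors with a given support of size $i$ and with $\sum v_\xi\le n$. Hence
\[
S(E)\le\sum_{i\le d(E)}\binom ni^2\le\Big(\sum_{i\le d(E)}\binom ni\Big)^2\le\exp\big(2n\,h(d(E)/n)\big).\qedhere
\]
\end{proof}

\subsection{Comparison of $|\zeta'(\rho)|$ with $\log T$}

Hejhal's central limit theorem assumes a hypothesis on small gaps between zeros. We need only one half of it, and that half follows from the Riemann hypothesis alone. We use two known results.

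\begin{prop}[Soundararajan]\label{sound}
Assume the Riemann hypothesis. For $2\le y\le T^2$ put
\[
D(s)=\sum_{2\le n\le y}\frac{\Lambda(n)}{n^{s+1/\log y}\log n}\,\frac{\log(y/n)}{\log y}.
\]
For large $T$ and $T\le t\le2T$ we have
\[
\log|\zeta(\tfrac12+it)|\le\Re D(\tfrac12+it)+O\Big(\frac{\log T}{\log y}\Big).
\]
\end{prop}

\begin{proof}
This is the main Proposition of \cite{Sound}, with its parameter $\lambda$ equal to $1$.
\end{proof}

\begin{prop}[Landau, Gonek]\label{gonek}
Assume the Riemann hypothesis. Let $q=a/b\ne1$, where $a,b\le T^{1/10}$ are positive integers. With $\Lambda=0$ outside the prime powers,
\[
\sum_{T<\gamma\le2T}q^{-i\gamma}=-\frac T{2\pi}\Big(\frac{\Lambda(q)}{\sqrt q}+\Lambda(1/q)\sqrt q\Big)+O(T^{1/5}).
\]
\end{prop}

\begin{proof}
By conjugation we may suppose $q>1$. Theorem 1 of \cite{Gonek} evaluates $\sum_{0<\gamma\le T}q^\rho$ as $-\frac T{2\pi}\Lambda(q)$, with an error
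\[
\ll q\log(2qT)\log\log(3q)+\frac{q\log q}{\langle q\rangle}+\frac{\log 2T}{\log q}.
\]
Here $\langle q\rangle$ is the distance from $q$ to the nearest prime power other than $q$. We have $\langle q\rangle\ge1/b$ and $\log q\ge1/a$, and the result follows.
\end{proof}

Let $\Phi$ be the distribution function of the standard normal law.

\begin{lem}\label{clt}
Assume the Riemann hypothesis and fix $v\in\RR$. At least $(\Phi(v)+o(1))N(T)$ of the zeros with $0<\gamma\le T$ satisfy
\[
|\zeta'(\rho)|\le(\log T)\exp\Big(v\sqrt{\tfrac12\log\log T}\Big).
\]
\end{lem}

\begin{proof}
By dyadic decomposition and the continuity of $\Phi$, it suffices to treat the range $T<\gamma\le2T$. It contains $N'\asymp T\log T$ zeros. Put
\[
\eta=\frac1{\log T},\qquad \log y=\frac{\log T}{(\log\log T)^{1/4}} .
\]

Take the completed zeta function and divide it by $s-\rho$. By the Hadamard product, the modulus of the quotient increases along horizontal lines in $\Re s\ge\frac12$. Stirling's formula therefore gives
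\[
|\zeta'(\rho)|\ll|\zeta(\rho+\eta)|\log T.
\]
The function $\frac{s-1}s\zeta(s)e^{-D(s)}$ is holomorphic and of polynomial growth in $\Re s\ge\frac12$. So the logarithm of its modulus at $\rho+\eta$ is at most the Poisson integral of its boundary values. On $[T/2,4T]$ we use Proposition~\ref{sound}. The rest of the line contributes at most $O((\sqrt y+\log T)/T)$. Thus
\begin{equation}\label{upper}
\log\frac{|\zeta'(\rho)|}{\log T}\le\Re D(\rho+\eta)+O\big((\log\log T)^{1/4}\big).
\end{equation}

Write $D(\rho+\eta)=\sum_{n\le y}a_nn^{-i\gamma}$. Let the $X(p)$ be independent and uniform on the unit circle, and extend $X$ multiplicatively to the positive rationals. Put
\[
Z=\Re\sum_{n\le y}a_nX(n),\qquad Y=\Re\sum_{p\le y}\sum_{j\ge1}\frac{\log p}{p^{j/2}}X(p)^j .
\]
If $q=a/b$, where $a,b\le T^{1/10}$ have no prime factor above $y$, then Proposition~\ref{gonek} reads
\[
\frac1{N'}\sum_{T<\gamma\le2T}q^{-i\gamma}=\EE\Big[X(q)\Big(1-\frac{T}{\pi N'}Y\Big)\Big]+O(T^{-4/5}).
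\]
This also holds for $q=1$. Since $y=T^{o(1)}$, expanding the power gives, for each fixed $j$,
\begin{equation}\label{moments}
\frac1{N'}\sum_{T<\gamma\le2T}\big(\Re D(\rho+\eta)\big)^j=\EE Z^j-\frac T{\pi N'}\EE(Z^jY)+o(1).
\end{equation}
We have $\EE Y^2\ll\log^2y$ and $\log y=o(\log T)$. By the Cauchy--Schwarz inequality, the second term on the right is $o\big((\EE Z^{2j})^{1/2}\big)$.

Finally, $Z$ is a sum over $p\le y$ of independent, centred and uniformly bounded variables. Its variance is $\frac12\sum a_n^2\sim\frac12\log\log T$, so its normalized moments tend to the Gaussian moments. By \eqref{moments} and the method of moments, $\Re D(\rho+\eta)/\sqrt{\frac12\log\log T}$ is asymptotically standard normal. We conclude by \eqref{upper}.
\end{proof}

\subsection{Conversion of a bound $M(x)\le K\sqrt x$ into linear relations}\label{conv}

We use Theorem~\ref{main} here and prove it in the next subsection.

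\begin{proof}[Proof of Theorem \ref{B}]
Put $x=e^u$ and $s=z+\frac12$. The Laplace transforms of the functions \eqref{four} are
\[
\frac1{s\zeta(s)},\qquad\frac1{(s-1)\zeta(s)},\qquad\frac{\zeta(2s)}{s\zeta(s)},\qquad\frac{\zeta(2s)}{(s-1)\zeta(s)}.
\]
Their only possible pole with $z\ge0$ real is a simple pole at $z=0$. We remove it by subtracting a constant from the function. After a change of sign if necessary, Lemma~\ref{ingham} applies with some $K>0$.

Since $\zeta(2s)\ne0$ for $\Re s\ge\frac12$, the Riemann hypothesis holds and the zeros are simple. In particular $|\Gamma(T)|=N(T)$. Littlewood's bound $1/\zeta(1+it)\ll\log\log t$ is then available \cite[Ch.~XIV]{Titchmarsh}, so in all four cases
\[
|c_\gamma|\gg\frac1{T\,|\zeta'(\rho)|\log\log T}\qquad(0<\gamma\le T).
\]

Fix $v>0$, and let $E$ be the set of $\gamma\in\Gamma(T)$ such that
\[
|\zeta'(\rho)|\le(\log T)\exp\Big(-v\sqrt{\tfrac12\log\log T}\Big).
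\]
By Lemma~\ref{clt}, $N(T)-|E|\le(\Phi(v)+o(1))N(T)$.

Apply the first part of Theorem~\ref{main} to $P_{2T}$, with $\Xi=\Gamma(2T)$ and $n=N(2T)$. For $\gamma\in E$, the coefficient $b_\gamma$ satisfies
\[
\frac{n|b_\gamma|}K\ge\frac{n|c_\gamma|}{2K}\gg\frac{\exp\big(v\sqrt{\frac12\log\log T}\big)}{\log\log T},
\]
and the right side tends to infinity. Hence $d(E)=o(N(T))$, and Lemma~\ref{sums} gives $S(E)=2^{o(N(T))}$. Therefore
\[
S(\Gamma(T))\le S(E)\,2^{N(T)-|E|}\le2^{(\Phi(v)+o(1))N(T)}.
\]
Letting $v\to0$ proves the first assertion.

For the second, choose two subsets of $\Gamma(T)$ uniformly and independently. Their sums agree with probability at least $1/S(\Gamma(T))$. The difference of their indicator functions equals any given sign vector with probability at most $2^{-N(T)}$. So at least $2^{N(T)}/S(\Gamma(T))$ sign vectors have sum $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
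The subsets of a linearly independent set have distinct sums, so $2^{r(T)}\le S(\Gamma(T))$. By Theorem~\ref{B}, a one-sided bound would give $r(T)\le(\frac12+o(1))N(T)$.
\end{proof}

\begin{rem}
For $M$ and $m$ the factor $\log\log T$ is absent, and the proof shows where the relations lie. Under a one-sided bound, the ordinates up to $T$ with $|\zeta'(\rho)|\le(\log T)/V$ span a space of dimension $O(N(T)V^{-1/2}\log V)$, uniformly for $V\ge3$.
\end{rem}

\subsection{Proof of the two inequalities of Theorem \ref{main}}

Write $[\D]$ for the set of sums of sign vectors on $\D$, and $\mathcal M$ for the mean value of a trigonometric polynomial over $\RR$. If $\D$ is dissociated, the product $\prod_{\xi\in\D}(1+\cos\xi u)$ is nonnegative and has mean $1$. Its Fourier coefficients are therefore at most $1$, that is,
\begin{equation}\label{nu}
\sum_{\epsilon\text{ of sum }t}2^{-|\epsilon|}\le1\qquad(t\in\RR).
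\end{equation}

\begin{lem}\label{riesz}
Let $P$ be as in Theorem \ref{main}, and let $\D\subset\Xi$ be dissociated. Put
\[
a=\sum_{\xi\in\D}|b_\xi|,\qquad A=2\sum_{\xi\in\Xi\cap[\D]}|b_\xi| .
\]
1) If $P\le K$, then $a^2\le4KA$.

\noindent 2) If $|P|\le K$, then $a\le4K\lceil\log_2(2+A/K)\rceil$.
\end{lem}

\begin{proof}
We may suppose $a>0$. For $-1\le w\le1$, the Riesz product
\[
R_w(u)=\prod_{\xi\in\D}\big(1+w\cos(\xi u+\arg b_\xi)\big)
\]
is nonnegative and has mean $1$. Consider the polynomial
\[
p(w)=\mathcal M(PR_w)=\sum_jp_jw^j.
\]
We have $p_0=0$ and $p_1=a$. Expanding $R_w$ and using \eqref{nu} gives $\sum_j|p_j|\le A$.

In the first case, $K\ge p(w)\ge aw-Aw^2$ for $0\le w\le1$. Take $w=a/(2A)$.

In the second case, $|p|\le K$ on $[-1,1]$. Put $J=\lceil\log_2(2+A/K)\rceil$. On $[-\frac12,\frac12]$ we have
\[
\Big|\sum_{j\le J}p_jw^j\Big|\le K+A2^{-J}\le2K.
\]
Bernstein's inequality at the centre of this interval gives $a\le4KJ$.
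\end{proof}

The next lemma lets us exclude from $A$ any set of frequencies with few subset sums.

\begin{lem}\label{avoid}
Let $\D$ be a dissociated set of size $d$, and let $E$ be a finite set of positive reals with $S(E)\le2^{d/16-4}$. There is a subset $\D'\subset\D$ with $|\D'|\ge d/16$ and $[\D']\cap E=\emptyset$.
\end{lem}

\begin{proof}
Call a sign vector on $\D$ \emph{bad} if $|\epsilon|\ge d/16$ and its sum is a subset sum of $E$. Form $\D_1\subset\D$ by keeping each element independently with probability $1/4$. By \eqref{nu}, the expected number of bad vectors supported in $\D_1$ is
\[
\sum_{\epsilon\text{ bad}}4^{-|\epsilon|}\le2^{-d/16}\sum_{\epsilon\text{ bad}}2^{-|\epsilon|}\le2^{-d/16}S(E)\le\frac1{16}.
\]
Since $|\D_1|\le d$ has mean $d/4$, we have $|\D_1|\ge d/8$ with probability at least $1/7$. We can therefore fix a set $\D_1$ of size at least $d/8$ that supports no bad vector.

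Take a maximal family of sign vectors whose sums lie in $E$ and whose supports are pairwise disjoint subsets of $\D_1$. Their sums are distinct, because the difference of two of these vectors is a nonzero sign vector and $\D$ is dissociated. Adding the whole family thus gives a sign vector whose sum is a subset sum of $E$. It is not bad, so its support has fewer than $d/16$ elements.

Remove this support from $\D_1$ to obtain $\D'$. By maximality, $[\D']\cap E=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may take $K=1$. Put $\varphi(V)=V^{-1/2}\log V$ in the first case and $\varphi(V)=V^{-1}\log V$ in the second. For $V\ge3$ let
\[
E(V)=\{\xi\in\Xi:|b_\xi|\ge V/n\},\qquad\delta(V)=d(E(V))/n .
\]
Since $1-P$ is nonnegative and has mean $1$, all the $|b_\xi|$ are at most $1$. So $\delta(V)=0$ for $V>n$, and
\[
C^*=\max\Big(1,\ \sup_{V\ge3}\frac{\delta(V)}{\varphi(V)}\Big)
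\]
is finite. We have to bound $C^*$ by an absolute constant.

Put $V'=B^2V\log^2V$, where $B\ge3$. Then $\log V'\ll\log B\log V$, and in both cases
\[
h(\varphi(V'))\ll\varphi(V')\log V'\ll\frac{\log^2B}B\,\varphi(V).
\]
Fix an absolute $B$ such that $100\,h(\varphi(V'))\le\varphi(V)/2$ for all $V\ge3$. Since $h$ increases and $h(x)/x$ decreases, the inequality $\delta(V')\le C^*\varphi(V')$ gives
\begin{equation}\label{contract}
100\,h(\delta(V'))\le100\,C^*h(\varphi(V'))\le\tfrac12C^*\varphi(V).
\end{equation}

Let $3\le V\le n$, and let $\D\subset E(V)$ be dissociated of size $d=n\delta(V)$. There are three possibilities.

\smallskip
(a) Suppose $d<128$. Then $\delta(V)\le128/V\ll\varphi(V)$.

\smallskip
(b) Suppose $\delta(V)\le100\,h(\delta(V'))$. Then $\delta(V)\le\frac12C^*\varphi(V)$ by \eqref{contract}.

\smallskip
(c) Suppose neither holds. Then Lemma~\ref{sums} gives
\[
S(E(V'))\le e^{d/50}\le2^{d/32}\le2^{d/16-4}.
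\]
Let $\D'$ be given by Lemma~\ref{avoid} with $E=E(V')$, and apply Lemma~\ref{riesz} to $\D'$. We have $a\ge V\delta(V)/16$. Every $\xi\in\Xi\cap[\D']$ satisfies $|b_\xi|<V'/n$, so $A\le2V'$. Hence $V\delta(V)\ll\sqrt{V'}$ in the first case, and $V\delta(V)\ll\log V'$ in the second. In both cases $\delta(V)\ll\varphi(V)$.

\smallskip
We have shown that $C^*\le\max(C^*/2,C_0)$ with an absolute constant $C_0$. Since $C^*$ is finite, $C^*\le C_0$.
\end{proof}

\section{From one half to density zero}

So far we have used the zeros at a single scale $T$. Hypothesis \eqref{GH} bounds the total weight of the residues, and this allows the contributions of all the dyadic scales to be added. We also need positive moments of $\zeta'(\rho)$.

\begin{prop}[Kirila]\label{kirila}
Assume the Riemann hypothesis. For fixed $\kappa\ge1/2$,
\[
\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2\kappa}\ll T(\log T)^{(\kappa+1)^2}.
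\]
\end{prop}

\begin{proof}
This is contained in Theorem 1.1 of \cite{Kirila}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $M(x)/\sqrt x$ or $\sqrt x\,m(x)$ is bounded on one side. As in \S\ref{conv}, the Riemann hypothesis holds, and $|c_\gamma|\asymp1/(\gamma|\zeta'(\rho)|)$ for $\gamma>0$.

By \eqref{GH} and the Cauchy--Schwarz inequality, $\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-1}\ll T\sqrt{\log T}$. Partial summation shows that, whenever Lemma~\ref{riesz} is applied to $P_{2T}$,
\begin{equation}\label{Abound}
A\ll(\log T)^{3/2}.
\end{equation}
Let $\mathcal B$ be the set of positive ordinates that are not rational combinations of smaller positive ordinates. It is linearly independent, and it has exactly $r(t)$ elements up to $t$.

\smallskip
1) By Lemma~\ref{clt}, with $v$ arbitrarily large, only $o(N(t))$ zeros up to $t$ satisfy $|\zeta'(\rho)|>(\log\gamma)^{9/8}$. Remove their ordinates from $\mathcal B$. For large $t$, there remain $\gg t\log t$ elements up to $t$. Let $\D$ consist of those up to $T$. Then
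\[
a\gg(\log T)^{-9/8}\sum_{\gamma\in\D}\frac1\gamma\gg(\log T)^{7/8}.
\]
With \eqref{Abound}, this contradicts $a^2\le4KA$ when $T$ is large.

\smallskip
2) Suppose now that the function is bounded on both sides, and take $\D=\mathcal B\cap(0,T]$. The second part of Lemma~\ref{riesz} and \eqref{Abound} give
\[
\sum_{\gamma\in\D}\frac1{\gamma|\zeta'(\rho)|}\ll\log\log T .
\]
Let $\kappa=(\sqrt5-1)/2$, so that $(\kappa+1)^2+1=(2\kappa+1)(\kappa+1)$. By H\"older's inequality, Proposition~\ref{kirila} and partial summation,
\[
\sum_{\gamma\in\D}\frac1\gamma\le
\Big(\sum_{\gamma\in\D}\frac1{\gamma|\zeta'(\rho)|}\Big)^{\frac{2\kappa}{2\kappa+1}}
\Big(\sum_{0<\gamma\le T}\frac{|\zeta'(\rho)|^{2\kappa}}\gamma\Big)^{\frac1{2\kappa+1}}
\ll(\log T)^{1+\kappa}\log\log T .
\]
The left side is at least $\int_1^Tr(t)t^{-2}\,dt\gg(\log T)^{1+\theta}$. This is impossible when $\theta>\kappa$.
\end{proof}

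\begin{rem}
The second part uses \eqref{GH} only through $\log(2+A)\ll\log\log T$. Any bound of the form $\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-1}\ll T(\log T)^C$ would do.
\end{rem}

\section{Analogue for the $k$-free integers}

Here the residues exceed $1/N(T)$ by a power of $T$, so Theorem~\ref{main} saves a power of $T$.

\begin{proof}[Proof of Theorem \ref{D}]
Put $f(u)=e^{-u/(2k)}\big(Q_k(e^u)-e^u/\zeta(k)\big)$ and $s=z+\frac1{2k}$. The Laplace transform of $f$ is
\[
F(z)=\frac{\zeta(s)}{s\,\zeta(ks)}-\frac1{\zeta(k)(s-1)},
\]
which has no pole with $z\ge0$ real. Suppose that $f$ is bounded on one side, and apply Lemma~\ref{ingham} to $f$ or $-f$.

We first check the Riemann hypothesis. If it fails, take a zero $\rho$ with $\beta>\frac12$ and with $\gamma>0$ minimal. Since $F$ has no pole at $s=\rho/k$, we have $\zeta(\rho/k)=0$. Then $1-\overline\rho/k$ is a zero with real part greater than $\frac12$ and ordinate $\gamma/k$. This contradicts minimality.

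It follows that $\zeta(\rho/k)\ne0$ for every nontrivial zero $\rho$, and hence that the zeros are simple. The frequencies are the numbers $\gamma/k$, with residues of modulus $|\zeta(\rho/k)/(\rho\zeta'(\rho))|$. The functional equation and the standard consequences of the Riemann hypothesis \cite[Ch.~XIV]{Titchmarsh} give
\[
|\zeta(\rho/k)|=\gamma^{\frac12-\frac1{2k}+o(1)},\qquad|\zeta'(\rho)|\le\gamma^{o(1)}.
\]

Fix a small $\eps>0$. For large $T$, apply Theorem~\ref{main} to $P_{2T/k}$ with
\[
n=N(2T),\qquad V=T^{\frac12-\frac1{2k}-\eps},\qquad\D=\{\gamma/k:\gamma\in\mathcal B,\ \gamma\le T\}.
\]
The first part gives $r(T)\ll T^{\frac34+\frac1{4k}+\eps}$. If $f$ is bounded on both sides, the second part gives $r(T)\ll T^{\frac12+\frac1{2k}+2\eps}$. Since $\eps$ is arbitrary, both assertions follow.
\end{proof}

\end{document}
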